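\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\demph}{\textbf}
\newcommand{\str}{\mathbf}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\zero}{\mathtt 0}
\newcommand{\one}{\mathtt 1}
\newcommand{\p}{\mathbf P}
\newcommand{\zpp}{\mathbf{ZPP}}
\newcommand{\rp}{\mathbf{RP}}
\newcommand{\bpp}{\mathbf{BPP}}
\newcommand{\bqp}{\mathbf{BQP}}
\newcommand{\prp}{\mathrm{prP}}
\newcommand{\prbpp}{\mathrm{prBPP}}
\newcommand{\prbqp}{\mathrm{prBQP}}

\begin{document}

\title{Randomness, Superposition and Length Revision\\ in Type-two Polynomial-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

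\begin{abstract}
This paper determines whether randomized and quantum computation enlarge the class of feasible type-two functionals.
We consider total functionals and the second-order polynomial running times of Kapron and Cook.
For total Boolean functions, deterministic, randomized and quantum query complexity are polynomially related.
At type two we prove, without any assumption, that $\p\subsetneq\zpp\subsetneq\rp\subsetneq\bpp\subsetneq\bqp$.
We also count revisions of the oracle interaction, as Kapron and Steinberg did for deterministic machines.
Two length revisions suffice for each of the separations, while a randomized machine with one length revision can be made deterministic if ordinary promise-BPP can.
More generally, every bounded-error computation factors into a search for a sufficiently long oracle answer and a deterministic computation that is assisted by an oracle-free promise problem.
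For oracles that are sets no search is needed.
It follows that the standard derandomization hypothesis implies $\mathrm P=\mathrm{BPP}$ relative to generic oracles, a conclusion previously obtained from $\mathrm P=\mathrm{NP}$.
It also follows, unconditionally, that quantum machines gain nothing from querying a generic oracle in superposition.
\end{abstract}

\begin{keyword}
feasible functionals; second-order polynomial time; length revision; derandomization; quantum query complexity; generic oracles
\end{keyword}
\maketitle

\tableofcontents

\section{Introduction}

For computation on finite inputs it is not known whether coin flips add anything to polynomial time, nor whether quantum mechanics does.
Many programs, however, take a function as an input, such as a library routine or the adversary in a security proof.
They are modelled by oracle Turing machines whose oracle maps strings to strings, and they compute functionals of type two.
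The accepted deterministic notion of feasibility for such functionals is due to Mehlhorn \cite{Mehlhorn}.
Kapron and Cook proved that it amounts to a running time bounded by a \demph{second-order polynomial} in the sizes of the oracle and the input \cite{KapronCook}.

Does this class grow if the machines may flip coins?
Does it grow further if they may query the oracle in superposition?
If the oracle comes with a promise, then sampling and Simon's algorithm \cite{Simon} give affirmative answers at once.
But Mehlhorn's functionals are total, so a machine has to have bounded error on \emph{every} oracle, and the familiar examples do not meet this requirement.
Indeed, Nisan \cite{Nisan} and Beals et al.\ \cite{Beals} showed that for total Boolean functions neither resource saves more than a polynomial number of queries.

For oracles that are sets, the problem has a long history under a different name.
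Equalities between type-two classes correspond to equalities relative to a \demph{generic oracle} \cite{BlumImp,CIY}.
Here the obstacle is that a shallow decision tree may be hard to find.
Impagliazzo and Naor obtained $\mathrm P^G=\mathrm{BPP}^G$ for generic $G$ from the assumption $\mathrm P=\mathrm{NP}$ \cite{ImpNaor}.
Fortnow and Rogers, building on Fenner et al., obtained $\mathrm P^G=\mathrm{BQP}^G$ from $\mathrm P=\mathrm{PSPACE}$ \cite{FFKL,FortnowRogers}.
Both assumptions are believed to be false, and we know of no earlier derivation of the first collapse from a plausible one.
For oracles that are functions, the closest work is by Buss and Kapron, who settled the nondeterministic analogue of the problem \cite{BussKapron}.
They showed that a functional can have feasibly small certificates without having a feasible decision tree, and that this cannot happen for certain restricted bounds.
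To our knowledge the randomized and quantum cases have remained undecided.

Our way of measuring the oracle interaction comes from the work of Kapron and Steinberg on deterministic machines \cite{KS}.
In place of second-order polynomials they use an ordinary polynomial in the length of the longest answer received, following Cook \cite{Cook}, and they count how often a record is broken during the oracle interaction.
A query longer than all earlier ones is a \demph{lookahead revision}.
An answer longer than the input and all earlier answers is a \demph{length revision}, a notion introduced in \cite{KawSte}.
They show that constantly many revisions guarantee feasibility, and that every feasible functional can be assembled from parts with this property.
From this point of view, the time available to a machine is something that it has to discover.
The present paper shows that randomness and superposition help with this discovery, and that they do not otherwise help with the oracle.

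We first prove that the type-two classes $\p$, $\zpp$, $\rp$, $\bpp$ and $\bqp$ are pairwise distinct (Theorem~\ref{th:strict}).
The separating machines make one lookahead revision and at most two length revisions.
We then give a time-efficient form of the theorems of Nisan and Beals et al.\ (Theorem~\ref{th:simulation}).
It turns a bounded-error machine with polynomially many queries into a deterministic one that is assisted by an ordinary problem from promise-BPP or promise-BQP.
This shows that one length revision is not enough for randomness to help (Theorem~\ref{th:one}).
Finally, we factor every bounded-error computation into a search for a long answer followed by such a deterministic computation (Theorem~\ref{th:factor}).
Under the standard derandomization hypothesis, this identifies exactly which randomized functionals are feasible in Mehlhorn's sense (Corollary~\ref{cor:clock}) and settles the problem for generic oracles (Corollary~\ref{cor:generic}).

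Several ingredients are borrowed.
The separations use the retraction form of the weak pigeonhole principle \cite{Jerabek,Korten}, Simon's problem, and an addressing device in the spirit of cheat sheets \cite{ABK}.
The simulation combines the hybrid argument of \cite{BBBV}, Nisan's minimal sensitive blocks and the certificate argument of Blum and Impagliazzo.
Learning the queries that a machine is likely to ask goes back at least to \cite{ImpRudich}, and the use of promise-BPP for prefix search is as in \cite{Goldreich}.
Other algorithmic versions of query simulations appear in \cite{AA,BLT}.

\subsection*{Preliminaries}

Let $\Sigma=\{\zero,\one\}$ and let $\epsilon$ be the empty string.
For $\str a\in\Sigma^*$ we write $\str a^{\le m}$ for the prefix of length $\min\{m,|\str a|\}$.
We write $[\str a]_m$ for the string of length $m+1$ obtained by appending to $\str a^{\le m}$ a $\one$ and then as many $\zero$s as are needed.
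An \demph{oracle} is an element of the set $\B$ of all maps $\Sigma^*\to\Sigma^*$.
It is \demph{$m$-bounded} if all its values have length at most $m$.
The \demph{truncation} $\varphi^{\le m}$ is the $m$-bounded oracle $\str b\mapsto\varphi(\str b)^{\le m}$.
A \demph{table} $\sigma$ is a finite partial map from strings to strings, coded as a list, and $\hat\sigma$ is the oracle that extends $\sigma$ by the value $\epsilon$.
Unless it is called string-valued, a \demph{functional} is a total map $F\colon\B\times\Sigma^*\to\{0,1\}$.

\subsection{Randomized and quantum second-order complexity}

The \demph{size} of an oracle is the function $|\varphi|(n):=\max_{|\str b|\le n}|\varphi(\str b)|$.
A \demph{second-order polynomial} $P(l,n)$ is a term built from natural numbers and $n$ by addition, multiplication and application of the function variable $l$.
As in \cite{KS}, a query to the oracle takes one step, and the machine pays for as much of the answer as it reads.

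A \demph{randomized machine} is an oracle machine that can flip fair coins.
A \demph{quantum machine} is an oracle machine that controls a supply of qubits, initially in state $|\zero\rangle$.
It can apply NOT, Hadamard and Toffoli gates to qubits that it names on a work tape, and it can measure a qubit.
Besides its ordinary, \demph{classical} queries, it can make a \demph{superposition query} of length $k$ and width $w$.
This takes $k+w+1$ steps and applies
\[ |\str b,\str z\rangle\mapsto|\str b,\str z\oplus[\varphi(\str b)]_w\rangle\qquad(\str b\in\Sigma^k,\ \str z\in\Sigma^{w+1}) \]
to named qubits.
We regard randomized machines as quantum machines that use qubits only to flip coins.
A \demph{branch} is a run that has positive probability.

\begin{definition}
A machine runs in \demph{polynomial time} if there is a second-order polynomial $P$ such that, for all $\varphi$ and $\str a$, every branch has at most $P(|\varphi|,|\str a|)$ steps.
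It computes $F$ with \demph{bounded error} if for all $\varphi$ and $\str a$ it outputs $F(\varphi,\str a)$ with probability at least $2/3$.

The class $\p$ consists of the functionals computed by deterministic polynomial-time machines.
The classes $\bpp$ and $\bqp$ consist of those computed with bounded error by randomized and quantum polynomial-time machines, respectively.
The class $\rp$ is defined like $\bpp$, except that the machine must never accept when $F(\varphi,\str a)=0$.
For $\zpp$, every output must be either $F(\varphi,\str a)$ or the symbol `?'.
\end{definition}

Clearly $\p\subseteq\zpp\subseteq\rp\subseteq\bpp\subseteq\bqp$.
Ordinary complexity classes are set in roman type, and $\prp$, $\prbpp$ and $\prbqp$ denote the ordinary classes of promise problems.
The \demph{derandomization hypothesis} is the statement $\prbpp=\prp$.
It holds if some language in $\mathrm{DTIME}(2^{O(n)})$ requires circuits of size $2^{\Omega(n)}$ at all large lengths \cite{IW}.
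It also holds if $\mathrm P=\mathrm{NP}$ \cite{Lautemann}.

A deterministic machine is \demph{assisted} by a promise problem $\Pi$ if it may ask for the solution of instances of $\Pi$.
It has to respect its time bound whatever the replies are.
It has to be correct whenever all instances that satisfy the promise receive correct replies.
Note that $\Pi$ is a problem about finite strings and has no access to the oracle.

\subsection{Step-counts and revisions}

The following observation is the basis of Cook's notion of oracle polynomial-time \cite{Cook,KS}.

\begin{lemma}[Bounded oracles]\label{lem:bounded}
For every polynomial-time machine there is an ordinary polynomial $t$ such that, on $m$-bounded oracles and inputs of length at most $m$, every branch has at most $t(m)$ steps.
\end{lemma}

\begin{proof}
Let $P$ bound the running time, and let $l_m$ be the constant function with value $m$.
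Second-order polynomials are monotone on non-decreasing arguments, so $t(m):=P(l_m,m)$ works.
\end{proof}

We apply the notions of \cite{KawSte,KS} branch by branch.

\begin{definition}
A polynomial $t$ with natural coefficients is a \demph{step-count} of a machine if, for all oracles and inputs, every branch has at most $t(m)$ steps.
Here $m$ is the largest length among the input and the answers to classical queries on that branch.
A \demph{lookahead revision} is a query that is longer than all earlier queries.
A \demph{length revision} is an answer to a classical query that is longer than the input and all earlier such answers.
A bound on the number of revisions of a machine is meant to hold for all oracles, inputs and branches.
\end{definition}

Kapron and Steinberg prove that a deterministic machine with a polynomial step-count and a constant number of lookahead revisions runs in polynomial time.
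We only need the simplest case, which holds for all our machines: if $t$ is a step-count and all queries on inputs of length $n$ have length at most $n+1$, then the running time is at most $t(n+|\varphi|(n+1))$.

\section{Separations by length revision}\label{sec:sep}

In this section $n$ denotes the length of the input, and all functionals are defined to be $0$ for $n<2$.
A \demph{key} is a string of length $2^n$.
A machine that receives a key can afford to inspect the oracle on all strings of length $n+1$.
In particular it can verify a promise, and this is what makes the examples total.

\begin{lemma}\label{lem:key}
Suppose that a machine behaves as follows on every branch.
\begin{enumerate}
\item No query is longer than the first, which has length at most $n+1$.
\item Apart from reading answers, it takes $2^{O(n)}$ steps, and only $n^{O(1)}$ steps if it receives no key.
\item After an answer that is longer than $n$ and is not a key, it halts without a further query.
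\end{enumerate}
Then it has a polynomial step-count, at most one lookahead revision and at most two length revisions, and it runs in polynomial time.
\end{lemma}

\begin{proof}
On a branch that receives a key, $2^{O(n)}$ is polynomial in the length of the longest answer, so the second condition gives a step-count.
With the first condition this yields the bound on lookahead revisions and on the running time.
Only the first key can be a length revision, and any other length revision ends the oracle interaction.
\end{proof}

\subsection{Randomized machines}

\begin{example}[$\p\subsetneq\zpp$]\label{ex:zpp}
Call $\str x\in\Sigma^n$ \demph{recovered} if $\str y:=\varphi(\zero\str x)$ has length $n-1$ and $\varphi(\one\str y)=\str x$.
Let $Z(\varphi,\str a)=1$ if and only if, for every $\str x\in\Sigma^n$, either $\str x$ is recovered or $\varphi(\zero\str x)$ is a key.

To compute $Z$, examine two random strings $\str x$.
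If one of them produces a key, go on to examine all of $\Sigma^n$, and output $1$ if no violation is found.
Output $0$ as soon as any examined string violates the condition.
If both random strings are recovered, output `?'.
The map $\str x\mapsto\varphi(\zero\str x)$ is injective on the recovered strings, so there are at most $2^{n-1}$ of these.
Hence `?' has probability at most $1/4$, and any other output is correct.
Lemma~\ref{lem:key} applies, and $Z\in\zpp$.

Suppose that a deterministic polynomial-time machine computes $Z$.
Take $t$ from Lemma~\ref{lem:bounded} and $n\ge2$ with $t(n)<2^{n-1}$.
Run the machine on $\one^n$ for $t(n)$ steps while building a partial matching between $\Sigma^n$ and $\Sigma^{n-1}$.
When it asks $\zero\str x$ or $\one\str y$ for an unmatched $\str x\in\Sigma^n$ or $\str y\in\Sigma^{n-1}$, match this string with an unused one.
Answer such queries with the partner, and all other queries with $\epsilon$.

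Let $\varphi$ be the oracle that follows the final matching in both directions and is $\epsilon$ elsewhere.
It is $n$-bounded, so the machine has halted.
Some $\str x$ is unmatched, so $Z(\varphi,\one^n)=0$.
Now put a key at $\zero\str x$ for every unmatched $\str x$.
None of these strings was queried, so the run does not change.
But the value of $Z$ becomes $1$, a contradiction.
\end{example}

Every conclusive branch of the machine for $Z$ exhibits a feasibly small certificate.
Thus $Z$ is an example of the phenomenon found by Buss and Kapron, with the additional property that the certificates can be found efficiently by sampling.
The next functional does not even have small certificates.

\begin{example}[$\zpp\subsetneq\rp\subsetneq\bpp$]\label{ex:rp}
Let $K(\varphi,\str a)=1$ if and only if each of the values $\varphi(\str x)$, $\str x\in\Sigma^n$, is a key or is empty, and at least half of them are keys.

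To compute $K$, query two random strings of length $n$.
If one of the answers is a key, check the condition exhaustively, and otherwise reject.
Reject immediately whenever an answer is neither a key nor empty.
This machine never accepts wrongly, and it accepts with probability at least $3/4$ when $K(\varphi,\str a)=1$.
By Lemma~\ref{lem:key}, $K\in\rp$.

Suppose that $1-K\in\rp$, and take $t$ from Lemma~\ref{lem:bounded} and $n\ge2$ with $t(n)\le2^{n-1}$.
On the constant oracle $\epsilon$ and input $\one^n$, some branch of the machine for $1-K$ accepts after at most $t(n)$ queries.
Put keys at all strings of length $n$ that this branch does not query.
The branch still occurs, but now $K=1$, which is a contradiction.
So $1-K\in\bpp\setminus\rp$.
Since $\zpp$ is closed under complement and contained in $\rp$, also $K\in\rp\setminus\zpp$.
\end{example}

\subsection{Quantum machines}

A function $g\colon\Sigma^n\to\Sigma^n$ has \demph{period} $\str s\neq\zero^n$ if $g(\str x)=g(\str x')$ holds exactly when $\str x\oplus\str x'\in\{\zero^n,\str s\}$.
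Simon's algorithm \cite{Simon} makes superposition queries to $g$, stops after polynomially many steps and outputs a string of length $n$.
If $g$ has a period, then the output is this period with probability at least $2/3$.

\begin{example}[$\bpp\subsetneq\bqp$]\label{ex:bqp}
Let $H(\varphi,\str a)=1$ if and only if $\str x\mapsto\varphi(\zero\str x)$ maps $\Sigma^n$ to $\Sigma^n$, it has a period $\str s$, and $\varphi(\one\str s)$ is a key.

To compute $H$, run Simon's algorithm with queries of width $n$, and query $\one\str s$ classically for its output $\str s$.
If the answer is not a key, reject.
Otherwise query all $\zero\str x$ classically, rejecting at once on an answer whose length is not $n$, and accept if $\str s$ is the period.
This machine never accepts wrongly, and it accepts with probability at least $2/3$ when $H(\varphi,\str a)=1$.
By Lemma~\ref{lem:key}, $H\in\bqp$.

Suppose that a randomized polynomial-time machine computes $H$ with bounded error, and take $t$ from Lemma~\ref{lem:bounded}.
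Choose $\str s\ne\zero^n$ uniformly, and then $g$ uniformly among the functions with period $\str s$.
Let $\varphi(\zero\str x)=g(\str x)$ for $\str x\in\Sigma^n$, and let $\varphi$ be empty elsewhere.
Then $\varphi$ is $n$-bounded and $H(\varphi,\one^n)=0$, while placing a key at $\one\str s$ changes the value to $1$.
So on $\varphi$ the machine queries $\one\str s$ within $t(n)$ steps with probability at least $1/3$.

Compare this with a run of $t(n)$ steps in which distinct queries $\zero\str x$ receive distinct random strings of length $n$, independently of $\str s$.
The two runs can be coupled so that they agree until $\one\str s$ is queried or $\str s$ is the sum of two queried arguments of $g$.
In the second run this happens with probability at most $(t(n)+t(n)^2)/(2^n-1)$.
For large $n$ this is less than $1/3$, a contradiction.
\end{example}

Together the examples prove our first main result.

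\begin{theorem}[$\p\subsetneq\zpp\subsetneq\rp\subsetneq\bpp\subsetneq\bqp$]\label{th:strict}
All of these inclusions are strict.
Each separation is witnessed by a machine with a polynomial step-count, one lookahead revision and at most two length revisions.
\end{theorem}

The lower bounds only count queries, and the gaps are exponential.
They therefore persist if the weaker machine is given an arbitrary additional set as an oracle.
In particular, no assisted deterministic machine computes $Z$ in polynomial time.

\section{Recovering determinism}\label{sec:det}

In the examples a long answer is used to pay for a large number of queries.
This section shows that the separations disappear when that is ruled out.

\subsection{Heavy queries}

Fix a machine and an input.
For a power of two $q$ and a number $\tau$, the \demph{$(q,\tau)$-run} is the run that is stopped without output when it is about to exceed $q$ queries or $\tau$ steps.
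Consider the following experiment.
Choose $i\in\{1,\dots,q\}$ uniformly and perform the $(q,\tau)$-run up to its $i$-th query.
Return the queried string, measuring it first if the query is in superposition.
If there is no $i$-th query, return nothing.
The \demph{weight} $W_\varphi(S)$ is the probability that this experiment, on oracle $\varphi$, returns an element of the set $S$.
For a randomized machine the experiment is classical.

The next lemma is the hybrid argument of \cite{BBBV}, stated for our machines.

\begin{lemma}\label{lem:hybrid}
Let $\varphi$ and $\psi$ agree outside $S$.
If the probabilities that the $(q,\tau)$-runs on $\varphi$ and on $\psi$ produce some given output differ by at least $1/3$, then $W_\varphi(S)\ge1/(36q^2)$.
\end{lemma}

\begin{proof}
Defer all measurements and keep a record of the history of the classical control.
The final state on $\varphi$ then has the form $v_\varphi=U_qO_\varphi\cdots U_1O_\varphi U_0v_0$, where the $U_i$ are isometries that do not depend on the oracle.
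The isometry $O_\varphi$ performs the pending query.
For a classical query it writes the first $\tau$ symbols of the answer to a fresh register, and on branches that have stopped it does nothing.
It is block diagonal with respect to the queried string $\str b$, and the block of $\str b$ depends only on $\varphi(\str b)$.

Let $v_i$ be the state just before the $i$-th query on $\varphi$, and let $p_i$ be the squared norm of its component that queries an element of $S$.
Then $\|(O_\varphi-O_\psi)v_i\|\le2\sqrt{p_i}$.
Replacing $O_\varphi$ by $O_\psi$ one query at a time, starting from the last, gives
\[ \|v_\varphi-v_\psi\|\le2\sum_{i=1}^q\sqrt{p_i}\le2\Big(q\sum_{i=1}^qp_i\Big)^{1/2}=2q\sqrt{W_\varphi(S)}. \]
The probabilities of an outcome in two pure states differ by at most the Euclidean distance of the states.
Hence $1/3\le2q\sqrt{W_\varphi(S)}$.
\end{proof}

\begin{definition}
A machine has \demph{polynomially bounded queries} if there is an ordinary polynomial that bounds, in terms of $|\str a|$ alone, both the number and the length of its queries on every oracle and branch.
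\end{definition}

No bound is placed on the length of the answers, or on the time spent processing them.
Let $M$ be a polynomial-time machine with polynomially bounded queries that computes $F$ with bounded error.
Given $\str a$, let $q$ be the bound on its queries, rounded up to a power of two, and put
\[ \delta:=\frac1{36q^2},\qquad c:=\delta^{-2}. \]
We take $\tau$ larger than the running times on the oracles under discussion, so that no run is stopped and the weights do not depend on $\tau$.
A string $\str b$ is \demph{heavy} for $\varphi$ if $W_\varphi(\{\str b\})\ge1/c$.
Each oracle has at most $c$ heavy strings.

\begin{lemma}[Heavy strings form a certificate]\label{lem:cert}
If $\psi$ agrees with $\varphi$ on all strings that are heavy for $\varphi$, then $F(\psi,\str a)=F(\varphi,\str a)$.
\end{lemma}

\begin{proof}
Suppose that $F(\psi,\str a)\ne F(\varphi,\str a)$.
For a set $S$ of strings, let $\chi_S$ agree with $\psi$ on $S$ and with $\varphi$ elsewhere.
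The value of $F(\cdot,\str a)$ depends only on the strings of length at most $q$.
So there is a finite set $S$ with $F(\chi_S,\str a)\neq F(\varphi,\str a)$, and we choose one that is minimal under inclusion.
By minimality, $\varphi$ and $\psi$ differ on every element of $S$.

For $\str b\in S$ the functional takes different values on $\chi_S$ and $\chi_{S\setminus\{\str b\}}$.
Since $M$ has bounded error on both oracles, Lemma~\ref{lem:hybrid} gives $W_{\chi_S}(\{\str b\})\ge\delta$.
Hence $|S|\le1/\delta$.
The same lemma applied to $\varphi$ and $\chi_S$ gives $W_\varphi(S)\ge\delta$.
Thus some element of $S$ is heavy for $\varphi$, and $\psi$ differs from $\varphi$ there.
\end{proof}

\subsection{An efficient simulation}

The heavy strings of $\varphi$ cannot be found without running $M$ on $\varphi$.
The simulation avoids this by running $M$ only on the table of values that it has already seen.

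\begin{theorem}\label{th:simulation}
Let $F$ be computed with bounded error by a randomized (quantum) polynomial-time machine with polynomially bounded queries.
Then $F$ is computed in polynomial time by a deterministic machine assisted by a problem in $\prbpp$ (in $\prbqp$).
\end{theorem}

\begin{proof}
Keep the notation above.
The promise problem $\Pi$ has two kinds of instances.
An instance $(\str a,\sigma)$, where $\sigma$ is a table, asks whether $F(\hat\sigma,\str a)=1$.
An instance $(\str a,\sigma,\str u)$ concerns the weight under $\hat\sigma$ of the set of those $\str b$ with $|\str b|\le q$ for which $[\str b]_q$ begins with $\str u$.
It is a yes-instance if this weight is at least $1/c$, and a no-instance if it is at most $1/(2c)$.

By Lemma~\ref{lem:bounded}, $M$ runs on $\hat\sigma$ in time polynomial in the length of the instance.
Its queries can be answered from the table, using a reversible circuit of polynomial size if they are in superposition.
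By Chebyshev's inequality, $O(c^2)$ repetitions of the experiment distinguish the two ranges of weights.
So $\Pi$ is in $\prbpp$ if $M$ is randomized, and in $\prbqp$ if $M$ is quantum.

Given $\sigma$, a deterministic machine assisted by $\Pi$ computes a set $H_\sigma$ as follows.
It starts with the list consisting of $\epsilon$.
It then replaces the list $q+1$ times by the one-symbol extensions $\str u$ of its members for which $(\str a,\sigma,\str u)$ receives the reply yes.
If a list has more than $2c$ members, it aborts the whole computation.
Finally, $H_\sigma$ is the set of all $\str b$ with $|\str b|\le q$ such that $[\str b]_q$ is in the last list.

If the replies are correct on the promise, then the members of each list describe disjoint sets of weight greater than $1/(2c)$, so the machine does not abort.
Moreover, every prefix of the code of a heavy string is a yes-instance.
Thus $H_\sigma$ has at most $2c$ elements and contains all strings that are heavy for $\hat\sigma$.
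It is important that this size bound does not depend on $\sigma$.

The simulation starts with the empty table $\sigma_0$ and has $2c+1$ rounds.
In round $i$ it obtains $f_i:=F(\hat\sigma_i,\str a)$ from $\Pi$ and computes $H_{\sigma_i}$.
It then queries $\varphi$ on this set and adds the answers to $\sigma_i$ to form $\sigma_{i+1}$.
At the end it outputs the majority of the $f_i$.
The tables have at most $2c(2c+1)$ entries, each of length $O(1+q+|\varphi|(q))$, so the simulation runs in polynomial time whatever the replies are.

For correctness, let $C$ be the set of strings that are heavy for $\varphi$.
We claim that if $f_i\ne F(\varphi,\str a)$, then $H_{\sigma_i}$ contains an element of $C$ that is not in the domain of $\sigma_i$.
Suppose not, and let $\chi$ agree with $\varphi$ on $C$ and with $\hat\sigma_i$ elsewhere.
On $C\cap H_{\sigma_i}$ the oracles $\varphi$ and $\hat\sigma_i$ agree, because this set lies in the domain of $\sigma_i$.
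So $\chi$ agrees with $\hat\sigma_i$ on all of $H_{\sigma_i}$.
Two applications of Lemma~\ref{lem:cert} give $f_i=F(\chi,\str a)=F(\varphi,\str a)$, which proves the claim.

Each round with a wrong value therefore adds a new element of $C$ to the table.
Since $|C|\le c$, at most $c$ of the $2c+1$ values are wrong.
\end{proof}

\subsection{One length revision}

We can now show that the number of length revisions in Theorem~\ref{th:strict} cannot be lowered for randomized machines.

\begin{theorem}\label{th:one}
Let $F$ be computed with bounded error by a randomized machine with a polynomial step-count and at most one length revision.
Then $F$ is computed in polynomial time by a deterministic machine assisted by a problem in $\prbpp$.
In particular, the derandomization hypothesis implies $F\in\p$.
\end{theorem}

\begin{proof}
Let $t$ be the step-count and $n=|\str a|$.
Consider the part of a branch before its length revision, or the whole branch if there is none.
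This is also the beginning of a branch on the $n$-bounded oracle that gives the same answers and is empty elsewhere.
So all queries up to and including the one that causes the revision are posed within $t(n)$ steps.

After the revision the machine cannot query a new string.
Otherwise we could give the oracle a still longer value at the first such string, and the same coin flips would lead to a second revision.
Hence each branch queries at most $t(n)$ distinct strings, all of length at most $t(n)$.
If repeated queries are answered from memory, the machine has polynomially bounded queries and runs in time polynomial in $n+|\varphi|(t(n))$.
Theorem~\ref{th:simulation} applies.
\end{proof}

For assisted machines the threshold is thus unconditional: one length revision can be simulated, and by Example~\ref{ex:zpp} two cannot.

\section{Factoring bounded-error computations}\label{sec:factor}

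We now drop all restrictions on queries and revisions.
The plan is to separate the search for long answers from the remainder of the computation.

\subsection{The settling length}

\begin{proposition}[Truncated oracles]\label{prop:trunc}
For $F\in\bpp$ (for $F\in\bqp$) there is a deterministic machine $D$, assisted by a problem in $\prbpp$ (in $\prbqp$), such that
\[ D^\varphi(\str a,\one^m)=F(\varphi^{\le m},\str a). \]
Its running time is bounded by an ordinary polynomial in $|\str a|+m$.
\end{proposition}

\begin{proof}
Run the machine for $F$, cutting classical answers after $m$ symbols and reducing the width of superposition queries to at most $m$.
This computes the functional $(\varphi,(\str a,\one^m))\mapsto F(\varphi^{\le m},\str a)$ with bounded error.
By Lemma~\ref{lem:bounded} it takes time polynomial in $|\str a|+m$ on every oracle, so its queries are polynomially bounded.
Theorem~\ref{th:simulation} provides an assisted deterministic machine.
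Let $D$ run this machine on $\varphi^{\le m}$ instead of $\varphi$.
The result is the same, and Lemma~\ref{lem:bounded} gives the time bound.
\end{proof}

\begin{definition}
For $F\in\bqp$, the \demph{settling length} $\mu_F(\varphi,\str a)$ is the least $m$ such that $F(\varphi^{\le k},\str a)=F(\varphi,\str a)$ for all $k\ge m$.
\end{definition}

If all branches of a bounded-error machine for $F$ on $\varphi$ and $\str a$ have at most $T$ steps, then the machine sees at most $T$ symbols of any answer.
It therefore behaves identically on $\varphi^{\le k}$ for $k\ge T$.
So the settling length exists, and
\begin{equation}\label{eq:settle}
\mu_F(\varphi,\str a)\le T.
\end{equation}
One may think of it as the size of the last length revision that matters.
A second-order time bound cannot in general be evaluated in polynomial time \cite{KapronCook}, so \eqref{eq:settle} does not tell us how to find an upper bound for $\mu_F$.
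A machine for $F$ does.

\begin{lemma}\label{lem:search}
For $F\in\bpp$ (for $F\in\bqp$) there is a randomized (quantum) polynomial-time machine $L$ that outputs a string $\one^\nu$ such that, for all $\varphi$ and $\str a$, we have $\nu\ge\mu_F(\varphi,\str a)$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
By taking the majority of constantly many runs, we obtain a machine $M$ for $F$ with error at most $1/12$.
Let $P$ bound its running time.
The machine $L$ runs $M$ three times and records the largest number $T$ of steps used.
For each power of two $\tau<2T$, it performs the experiment for the $(\tau,\tau)$-run of $M$ a total of $72\tau^2$ times.
It queries $\varphi$ classically on every string returned, and lets $\nu$ be the largest length of an answer, or $0$ if there is none.
The time is polynomial in $|\str a|+T+|\varphi|(2T)$, and $T\le P(|\varphi|,|\str a|)$.
So $L$ runs in polynomial time.

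Let $\mu=\mu_F(\varphi,\str a)$, which we may assume to be positive, and put $\psi=\varphi^{\le\mu-1}$.
Then $F(\psi,\str a)\ne F(\varphi,\str a)$, and the two oracles agree outside
\[ S=\{\str b:|\varphi(\str b)|\ge\mu\}. \]
Let $\tau$ be the least power of two such that $M$ halts on $\varphi$ within $\tau$ steps with probability at least $1/2$.
The $(\tau,\tau)$-run outputs $F(\varphi,\str a)$ with probability at least $5/12$ on $\varphi$, and at most $1/12$ on $\psi$.
By Lemma~\ref{lem:hybrid}, the experiment for this run returns an element of $S$ with probability at least $1/(36\tau^2)$.

By the choice of $\tau$, a run of $M$ on $\varphi$ takes more than $\tau/2$ steps with probability greater than $1/2$.
So $\tau<2T$ fails with probability at most $1/8$.
If it holds, then all $72\tau^2$ experiments miss $S$ with probability at most $e^{-2}$.
Any experiment that hits $S$ gives $\nu\ge\mu$, and $1/8+e^{-2}<1/3$.
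\end{proof}

\begin{theorem}[Factorization]\label{th:factor}
Let $F\in\bpp$ or $F\in\bqp$, and let $D$ and $L$ be the machines of Proposition~\ref{prop:trunc} and Lemma~\ref{lem:search}.
Then for all $\varphi$ and $\str a$, with probability at least $2/3$,
\[ F(\varphi,\str a)=D^\varphi\big(\str a,L^\varphi(\str a)\big). \]
\end{theorem}

\begin{proof}
If $\nu\ge\mu_F(\varphi,\str a)$, then $D^\varphi(\str a,\one^\nu)=F(\varphi^{\le\nu},\str a)=F(\varphi,\str a)$.
\end{proof}

The only information that passes from the first factor to the second is a length.
The second factor accesses the oracle classically and deterministically, and it has an ordinary polynomial running time.

\subsection{Some consequences}

A \demph{clock} is a string-valued functional that is computable by a deterministic polynomial-time machine.
It \demph{bounds} a quantity if the length of its value is at least that quantity for all $\varphi$ and $\str a$.

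\begin{corollary}\label{cor:clock}
Assume the derandomization hypothesis.
For $F\in\bpp$ the following are equivalent.
\begin{enumerate}
\item $F\in\p$.
\item Some clock bounds the running time of a randomized machine that computes $F$ with bounded error.
\item Some clock bounds $\mu_F$.
\end{enumerate}
\end{corollary}

\begin{proof}
The running time of a deterministic polynomial-time machine, written in unary, is a clock, so the first statement implies the second.
The second implies the third by \eqref{eq:settle}.
Given the third, evaluate the clock and hand its length to $D$, which under the hypothesis needs no assistance.
\end{proof}

This explains why Theorem~\ref{th:strict} is not visible on the length-monotone oracles that Kawamura and Cook use in analysis \cite{KawCook}.
For these $|\varphi|(k)=|\varphi(\one^k)|$, so every second-order polynomial can be evaluated by a clock.
Under the hypothesis, each functional in $\bpp$ therefore agrees on them with one in $\p$.

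Although $\rp\ne\bpp$, two-sided error turns out to be reducible to one-sided error.

\begin{corollary}\label{cor:rp}
Assume the derandomization hypothesis.
For each $F\in\bpp$ there is $R\in\rp$ such that a deterministic machine with oracles $\varphi$ and $R(\varphi,\cdot)$ computes $F(\varphi,\str a)$ in time bounded by a second-order polynomial in $|\varphi|$ and $|\str a|$.
\end{corollary}

\begin{proof}
Let $R(\varphi,(\str a,\one^m))=1$ if and only if $\mu_F(\varphi,\str a)>m$.
To compute $R$, obtain $\nu$ from $L$, use $D$ to compute $F(\varphi^{\le k},\str a)$ for $m\le k\le\nu$, and accept if two of these values differ.
If $\mu_F\le m$, this never happens.
If $m<\mu_F\le\nu$, then the values at $\mu_F-1$ and $\mu_F$ differ.
So $R\in\rp$.

To compute $F$, ask $R$ about $m=0,1,\dots$ until it replies $0$, and then run $D$.
The search stops at $m=\mu_F$, which is bounded by a second-order polynomial by \eqref{eq:settle}.
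\end{proof}

Finally we return to oracles that are sets, identified with their characteristic sequences.
The only property of a generic set $G$ that we use is the following.
For every recursively enumerable set $E$ of finite sequences, some prefix of $G$ either lies in $E$ or has no extension in $E$.

\begin{corollary}[Generic oracles]\label{cor:generic}
Let $G$ be generic.
\begin{enumerate}
\item If $\prbpp=\prp$, then $\mathrm{BPP}^G=\mathrm P^G$.
\item Every language in $\mathrm{BQP}^G$ is decided with bounded error in polynomial time by a quantum machine that makes only classical queries to $G$.
\item If $\prbqp=\prbpp$, then $\mathrm{BQP}^G=\mathrm{BPP}^G$. If $\prbqp=\prp$, then $\mathrm{BQP}^G=\mathrm P^G$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first step is the usual forcing argument \cite{BlumImp}.
Let $M$ be a randomized or quantum machine that stops after a fixed polynomial number of steps on every set and has bounded error on $G$.
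Let $E$ consist of the finite sequences that determine, for some input, an acceptance probability strictly between $1/3$ and $2/3$.
These probabilities are computable rationals, so $E$ is recursively enumerable.
No prefix of $G$ lies in $E$, so some prefix $\gamma$ of $G$ has no extension in $E$.
Thus $M$ has bounded error on every set that extends $\gamma$.

For $\varphi\in\B$, let $X_\varphi$ be the set that agrees with $\gamma$ where this is defined, and otherwise contains $\str b$ exactly if $\varphi(\str b)$ begins with $\one$.
Let $F(\varphi,\str a)$ be the majority answer of $M$ on $X_\varphi$ and $\str a$.
This is a total functional in $\bpp$ or $\bqp$, and $F(\varphi,\str a)=F(\varphi^{\le1},\str a)$.
By Proposition~\ref{prop:trunc} with $m=1$, the language accepted by $M$ with oracle $G$ is decided in ordinary polynomial time by an assisted deterministic machine with oracle $G$.

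It remains to supply the assistance.
If the promise problem lies in $\prp$, this can be done deterministically.
Otherwise use a randomized or quantum algorithm for it, as available, repeated often enough that all of the polynomially many replies on the promise are correct with probability at least $2/3$.
This algorithm does not query $G$, which gives all three statements.
\end{proof}

Since $\mathrm P=\mathrm{NP}$ implies $\prbpp=\prp$, and $\mathrm P=\mathrm{PSPACE}$ implies $\prbqp=\prp$, the corollary contains the two collapses quoted in the introduction.
By \cite{IW}, the first of them now also follows from circuit lower bounds that are widely believed.

\section{Conclusions and future work}

For total functionals of type two, randomized polynomial time is strictly stronger than deterministic polynomial time, and quantum polynomial time is stronger still.
Both advantages come from one source, which the step-counts and revisions of Kapron and Steinberg make visible: a machine may find a long answer that a weaker machine misses, and spend the time so gained on further queries.
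Once a sufficient length is known, all access to the oracle can be made classical and deterministic, and what remains is an ordinary promise problem.

The separations, the factorization and the simulations by assisted machines are unconditional.
The collapses to $\p$ use the hypothesis $\prbpp=\prp$.
They cannot be made unconditional without settling the ordinary problem, since Theorem~\ref{th:one} for functionals that ignore their oracle already amounts to $\mathrm{BPP}=\mathrm P$.
We do not know whether $\mathrm{BPP}=\mathrm P$ alone would suffice.

Another question concerns the closure theorem of \cite{KS}.
Can every functional in $\bpp$ be assembled, by abstraction and application, from \emph{total} bounded-error functionals with constantly many revisions?
The difficulty is that the lengths found by the machine $L$ depend on its coin flips, so the intermediate stages of its search do not compute functionals.

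\end{document}
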